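\documentclass[12pt]{amsart}
\usepackage{amssymb}

\renewcommand{\L}{\mathbb{L}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\sF}{\mathcal{F}}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\AJ}{\operatorname{AJ}}
\newcommand{\cl}{\operatorname{cl}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rk}{Remark}

\begin{document}
\title{Optimal smash-nilpotence on abelian $3$-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract} We find the optimal exponents in the theorem of Kahn and Sebastian on
smash-nilpotence for abelian $3$-folds. In particular, the $11$th external power of a skew
$1$-cycle always vanishes, while the $10$th need not.
\end{abstract}
\subjclass[2020]{14C15, 14C25, 14K05.}
\maketitle

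\section*{Introduction} All Chow groups have rational coefficients, unless otherwise stated. For a
cycle $z$, not necessarily homogeneous, on a smooth projective variety $V$, let
$z^{\times n}\in CH^*(V^n)$ be its $n$-th external power. The \emph{exponent} of $z$ is
\[\nu(z)=\sup\{n\ge 0\mid z^{\times n}\ne 0\},\]
and $z$ is called \emph{smash-nilpotent} when $\nu(z)$ is finite. We shall use the following
elementary facts.
\begin{enumerate}
\item $\nu(z+z')\le \nu(z)+\nu(z')$.
\item $\nu(\Gamma_*z)\le \nu(z)$ for any correspondence $\Gamma$.
\item $\nu(z)$ does not change when the ground field is extended.
\end{enumerate}

Algebraically trivial cycles have finite exponent \cite{voe,voisin}, and Voevodsky's conjecture
\cite[Conj. 4.2]{voe} predicts the same for numerically trivial ones. Kahn and Sebastian
\cite{KS} proved it for homologically trivial cycles on abelian varieties of dimension $\le 3$; as
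reported in \cite{kahn}, O'Sullivan had an earlier unpublished proof. Sebastian \cite{seb} then
treated numerically trivial $1$-cycles on all abelian varieties.

The main point of \cite{KS} is the case of \emph{skew} cycles, those which change sign under the
inversion of the abelian variety $A$. There the proof gives a uniform bound: $z^{\times 21}=0$ for
a skew $1$-cycle on a $3$-fold. The general problem of bounding the exponent is raised by Kahn in
\cite[\S 2]{kahn}, where $\nu$ is written $\exp$. We solve it for each piece $CH^p_s(A)$, $s>0$, of
the Beauville decomposition of an abelian $3$-fold.

\begin{thm}\label{t1} Let $A$ be an abelian $3$-fold over a field.

{\rm a)} Every skew $1$-cycle $z$ on $A$ satisfies $z^{\times 11}=0$. More generally, the exponent
of a skew cycle is bounded as follows:
\[\begin{array}{c|ccccc}
z& CH^1_1(A)& CH^2_1(A)& CH^3_1(A)& CH^3_3(A)& \text{any skew cycle}\\ \hline
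\nu(z)\le & 3&10&3&1&16
\end{array}\]
All these bounds are attained on $E^3$, where $E$ is the complex elliptic curve $y^2=x^3-x$.

{\rm b)} A $0$-cycle of degree $0$ supported on $r\ge 2$ geometric points has exponent $\le r+1$.
Over $\C$, this bound is attained for every $A$ and every $r$, and $\nu$ is unbounded on
$CH^2_2(A)$ and on $CH^3_2(A)$.

{\rm c)} A numerically trivial $1$-cycle supported on a curve of degree $d$, in some projective
embedding of $A$, has exponent $\le d+10$.

{\rm d)} Every numerically trivial cycle on $A$ is algebraically equivalent, over an algebraic
closure, to a cycle $z$ with $z^{\times 8}=0$.
\end{thm}

By d), the number $21$ may be replaced by $8$ on the Griffiths group, which can have infinite rank
by Nori's theorem \cite{nori}. Part b) answers a question of Kahn. He shows in \cite[\S 2]{kahn}
that the exponent of a difference of two effective $0$-cycles of degree $n$ is bounded by a
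constant $c_n$, and asks whether $c_n$ can be chosen independent of $n$. On a complex abelian
$3$-fold the best constant is $c_n=2n+1$.

In arbitrary dimension, we divide the bounds of \cite[Rem. 2]{KS} by two.

\begin{thm}\label{t2} On an abelian variety of dimension $g$, every skew cycle has exponent
$\le 4^{g-1}$, and for $s$ odd every $z\in CH^p_s(A)$ satisfies
\[\nu(z)\le \frac12\binom{2g}{2p-s}.\]
The bound $4^{g-1}$ is optimal for $g=1,2,3$.
\end{thm}

The closest earlier work is that of Vial \cite{vial}, over $\C$, who deduces vanishing statements
from the Hodge coniveau. His Corollary 1 contains the bounds for $CH^3_1(A)$ and $CH^3_3(A)$, hence
by Fourier transform the one for $CH^1_1(A)$. His Theorem 1, applied to the projector defining
$S^{12}h^3(A)$, yields $z^{\times 12}=0$ for skew $1$-cycles. That method cannot reach the $11$th
power, because $\bigwedge^{11}H^3(A)$ has a nonzero component of type $(22,11)$. We use instead the
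fact that a skew cycle is isotropic for a symplectic form. The cycle with $z^{\times 10}\ne 0$ is
built from nine generic points of $E$ and from the Ceresa cycle of the Fermat quartic, studied by
Bloch \cite{bloch}.

We do not know whether c) and d) are optimal, and we prove no new case of Voevodsky's conjecture
in dimension $\ge 4$. See \S\ref{s5} for what our bounds give there.

\section{Motives of abelian varieties}\label{s1}

We use contravariant Chow motives, with Lefschetz motive $\L$, and set
\[CH(M)=\bigoplus_p\Hom(\L^p,M),\]
so that $CH(h(V))=CH^*(V)$. If $z\in CH(M)$, the power $z^{\times n}$ is invariant under
permutations of the factors, hence lies in $CH(S^nM)$. We write $H$ for $\ell$-adic cohomology over
an algebraic closure. If $H(M)$ is concentrated in odd degrees, then $H(S^nM)=\bigwedge^nH(M)$. By
(3), we may assume the ground field $k$ algebraically closed in all proofs of upper bounds.

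Let $A$ be an abelian variety of dimension $g$, and let $\theta$ be a symmetric ample divisor class.
We need the following known results.

\smallskip
(A) There is a canonical decomposition $h(A)=\bigoplus_j h^j(A)$, where multiplication by $n$
acts on $h^j(A)$ as $n^j$ \cite{denmur}. Moreover $h^j(A)\simeq S^jh^1(A)$ \cite{kunn2}. The groups
of Beauville \cite{B2} are
\[CH^p_s(A)=\Hom(\L^p,h^{2p-s}(A)),\]
and the skew cycles are the elements of $\bigoplus_{j\text{ odd}}CH(h^j(A))$. One has
$CH^1_1(A)=\Pic^0(A)\otimes\Q$. For $g=3$, $CH^p_s(A)=0$ unless $0\le s\le p$.

\smallskip
(B) For $j\le g$, multiplication by $\theta^{g-j}$ is an isomorphism
$h^j(A)\otimes\L^{g-j}\simeq h^{2g-j}(A)$, and the Lefschetz decomposition lifts to Chow motives
\cite{kunn1}. In particular, for $g=3$,
\[h^3(A)=P\oplus\theta\cdot h^1(A),\]
where $H(P)$ is the primitive part of $H^3(A)$, of dimension $20-6=14$.

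\smallskip
(C) The Fourier transform $\sF:CH^*(A)\to CH^*(\hat A)$ and its inverse are given by
correspondences, so $\sF$ preserves $\nu$. It maps $CH^g_s(A)$ onto $CH^s_s(\hat A)$, and
$\sF[x]=e^x$ for $x\in A(k)=\Pic^0(\hat A)$ \cite{B1,B2}. Consequently $CH^s_s(A)$ is spanned by the
intersection powers $a^s$ with $a\in\Pic^0(A)$.

\smallskip
(D) Direct summands of tensor powers of $h(A)$ are finite-dimensional in the sense of Kimura, and a
homologically trivial endomorphism of a finite-dimensional motive is nilpotent
\cite[\S 7]{kimura}.

\smallskip
Here is a standard consequence of (D). Let $N$ be finite-dimensional, with cohomology in a single
degree, and let $u$ be an endomorphism of $N$ such that $H(u)$ is bijective. Then $u$ is invertible.
Indeed, the characteristic polynomial $f$ of $H(u)$ has rational coefficients by the Lefschetz trace
formula, $f(0)\neq 0$, and $f(u)$ is nilpotent.

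\section{Powers of skew cycles}\label{s2}

Let $M$ be a finite-dimensional motive whose cohomology is concentrated in one odd degree $j$. We
say that $M$ is \emph{symplectic} if there are morphisms
\[b:M\otimes M\to\L^j,\qquad c:\L^j\to M\otimes M\]
which induce a nondegenerate alternating form on $H(M)$ and a nondegenerate element of
$\bigwedge^2H(M)$, respectively. Our upper bounds come from

\begin{prop}\label{p1} If $M$ is symplectic and $\dim H(M)=2m$, then $z^{\times(m+1)}=0$ for all
$z\in CH(M)$.
\end{prop}

\begin{proof} If $m=0$, then $M=0$ by (D). Let $m\ge 1$, and put $W=H(M)$. Consider the morphisms
\[S^{m+1}M\xrightarrow{\ \lambda\ }S^{m-1}M\otimes\L^j\xrightarrow{\ \mu\ }S^{m+1}M,\]
where $\lambda$ is induced by $1^{\otimes(m-1)}\otimes b$, and $\mu$ is $1^{\otimes(m-1)}\otimes c$
followed by symmetrisation.

Up to a nonzero scalar, $H(\mu)$ is the map $\bigwedge^{m-1}W\to\bigwedge^{m+1}W$ given by exterior
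product with a nondegenerate bivector. Since $\dim W=2m$, it is bijective: this is the hard
Lefschetz theorem of symplectic linear algebra. Similarly, $H(\lambda)$ is a nonzero multiple of
the transpose of such a map for the dual of $W$, so it is bijective too. By \S\ref{s1},
$\mu\lambda$ is an automorphism of $S^{m+1}M$. Hence $\lambda$ is injective on $CH(S^{m+1}M)$.

It remains to see that $\lambda(z^{\times(m+1)})=z^{\times(m-1)}\times b(z\times z)$ vanishes. Let
$z_p:\L^p\to M$ and $z_q:\L^q\to M$ be homogeneous components of $z$. They are homologically
trivial because $j$ is odd. So $b\circ(z_p\otimes z_q)$ is a homologically trivial element of
$\Hom(\L^{p+q},\L^j)$. This group is $0$ or $\Q$ and injects into cohomology. Therefore
$b(z\times z)=0$.
\end{proof}

For odd $j\le g$, the motive $h^j(A)$ is symplectic. One takes for $b$ the product followed by
multiplication by $\theta^{g-j}$ and by $h^{2g}(A)\simeq\L^g$. One takes for $c$ the component of
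the diagonal in $\Hom(\L^g,h^j(A)\otimes h^{2g-j}(A))$, transported by (B). In cohomology, $b$
is the form $\int xy\,\theta^{g-j}$, which is alternating and nondegenerate, and $c$ is its inverse
up to sign. For odd $j>g$, the motive $h^j(A)$ is a twist of $h^{2g-j}(A)$, so it is symplectic as
well. Thus
\begin{equation}\label{e1}
\nu(z)\le\frac12\binom{2g}{j}\qquad\text{for $z\in CH(h^j(A))$, $j$ odd.}
\end{equation}
The sum of these bounds over all odd $j$ is $4^{g-1}$. This proves the inequalities of Theorem
\ref{t2}, and those of Theorem \ref{t1} a) except the one for $CH^3_3(A)$, which is proved in
\S\ref{s4}.

\begin{proof}[Proof of Theorem \ref{t1} {\rm d)}] In codimensions $0$, $1$ and $3$, numerical and
algebraic equivalence agree. So let $z$ be a numerically trivial $1$-cycle, with components
$z_s\in CH^2_s(A)$, $s=0,1,2$. By (B), $z_0=\theta\cdot D$, where $D\in CH^1_0(A)$ is the image of
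$z$ under a correspondence. Then $D$ is numerically trivial, so it also lies in $CH^1_1(A)$.
Hence $D=0$ and
\begin{equation}\label{e2}
z=z_1+z_2.
\end{equation}
By (C), $z_2$ is algebraically trivial. By (B), $z_1=z'+\theta\cdot a$ with $z'\in CH(P)$ and
$a\in CH^1_1(A)$. So $z$ is algebraically equivalent to $z'$.

The Lefschetz decomposition of $H^3(A)$ is orthogonal for $b$. It follows that the components of
$b$ and $c$ on $P\otimes P$ make $P$ symplectic. As $\dim H(P)=14$, Proposition \ref{p1} gives
$(z')^{\times 8}=0$.
\end{proof}

\section{Skew cycles of large exponent}\label{s3}

Let $E$ be the curve $y^2=x^3-x$. The optimality statements in Theorem \ref{t1}~a) and Theorem
\ref{t2} will be deduced from

\begin{prop}\label{p2} Let $A=E^g$, over $\C$, and let $1\le p\le g$. There is a cycle
$z\in CH^p_1(A)$ with
\[\nu(z)\ge\binom gp\binom g{p-1}+\varepsilon,\]
where $\varepsilon=1$ if $1<p<g$ and $\varepsilon=0$ otherwise. There is also a skew cycle on $A$
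of exponent $\ge\binom{2g}{g-1}$, and of exponent $\ge\binom{2g}{g-1}+1$ if $g\ge 3$.
\end{prop}

It is enough to find such cycles with coefficients in $F=\Q(i)$. Indeed, if $z',z''$ are rational
cycles and $(z'+iz'')^{\times n}\ne 0$, then $(z'+tz'')^{\times n}$ is a nonzero polynomial in $t$,
so it does not vanish at some $t\in\Q$. We therefore use coefficients $F$ in this section.

Over a number field $k_0\subset\C$ containing $i$, complex multiplication splits $h^1(E)$ as
$X\oplus Y$, where $X$ and $Y$ have one-dimensional cohomology. Since
$\L\simeq S^2h^1(E)=S^2X\oplus(X\otimes Y)\oplus S^2Y$ is indecomposable, we have
$X\otimes Y\simeq\L$ and $S^2X=S^2Y=0$. By (A), this gives
\begin{equation}\label{e3}
h^j(E^g)\simeq\bigoplus_{u+v=j}\bigl(X^{\otimes u}\otimes Y^{\otimes v}\bigr)^{\oplus\binom gu\binom gv}.
\end{equation}

Take $\ell$-adic cohomology with coefficients in a finite extension of $\Q_\ell$ containing $F$. Let
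$\psi=H(X)$ and $\varphi=H(Y)$, which are characters of the absolute Galois group of $k_0$. For a
smooth $k_0$-variety $V$, not necessarily proper, the continuous cycle class of \cite{jannsen} and
the Hochschild--Serre spectral sequence define the Abel--Jacobi map
\[\AJ:CH^n(V)_{\mathrm{hom}}\to H^1(k_0,H^{2n-1}(V)(n)).\]
It commutes with pull-backs and, for projective varieties, with correspondences. For any cycle
$\gamma$ one has $\AJ(w\times\gamma)=\AJ(w)\otimes\cl(\gamma)$. See also \cite[\S 1]{BST}.

\begin{lemma}\label{l1} For suitable $k_0$ and $\ell$, and after exchanging $X$ and $Y$ if
necessary, there is a morphism $w:\L^2\to X^{\otimes 3}$ over $k_0$ such that $\AJ(w)\ne 0$ in
$H^1(k_0,\psi^3(2))$.
\end{lemma}

\begin{proof} This is a reformulation of a theorem of Bloch. Let $C$ be the Fermat quartic
$x^4+y^4=1$, embedded in its Jacobian $J$ by means of a rational cusp, and let
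$\kappa=[C]-[C^-]\in CH^2_1(J)$ be its Ceresa cycle. Bloch proves that, for some $\ell$, the
$\ell$-adic Abel--Jacobi class of $\kappa$ has infinite order \cite[\S\S 3--4]{bloch}. By restriction
and corestriction, this remains true over any number field $k_0$. Choose $k_0$ containing $i$ and
large enough for $J$ to be isogenous to $E^3$.

The group $G=\mu_4\times\mu_4$ acts on $C$ and permutes the cusps. These are hyperflexes, so their
differences are torsion points of $J$, and translations by torsion points act trivially on
$CH^*(J)$. Hence $\kappa$ is $G$-invariant, and $\AJ(\kappa)$ lies in $H^1(k_0,H^3(J)^G(2))$.

The characters of $G$ on $H^{1,0}(C)$ are $(1,1),(1,2),(2,1)\in(\Z/4)^2$. Their sum is zero, and
none of them is the opposite of one of them. So the $G$-invariant part of $H^3(J,\C)$ is
$H^{3,0}\oplus H^{0,3}$. This is the realisation of the summand $X^{\otimes 3}\oplus Y^{\otimes 3}$
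of $h^3(E^3)\simeq h^3(J)$, and by comparison the same holds in $\ell$-adic cohomology. One of the
two components of $\kappa$ in this summand therefore has a nonzero Abel--Jacobi class.
\end{proof}

Next we show that $w$ survives multiplication by any number of generic points. The method,
spreading out and using the coniveau, goes back to Bloch and Srinivas \cite{BS}; for external
products, compare Rosenschon and Saito \cite{RS}.

\begin{lemma}\label{l2} For every $m\ge 1$ there are morphisms $a_1,\dots,a_m:\L\to X$, defined
over $\C$, such that $w\otimes a_1\otimes\dots\otimes a_m\ne 0$.
\end{lemma}

\begin{proof} Let $\delta\in CH^1(E\times E)$ be the component of the diagonal in
$\Hom(\L,X\otimes h(E))$. Its cohomology class generates the line $\psi\otimes\varphi(1)$. Put
$B=E^m$, and choose a point $(x_1,\dots,x_m)\in B(\C)$ which is generic over $k_0$. Let $a_t$ be
the restriction of $\delta$ to $E\times\{x_t\}$. Then $w\otimes a_1\otimes\dots\otimes a_m$ is the
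fibre at this point of
\[w\times\delta^{\times m}\in CH^{m+2}(E^{m+3}\times B).\]

Suppose that this fibre is $0$. Then $w\times\delta^{\times m}$ vanishes on $E^{m+3}\times U$ for
some dense open $U\subset B$ defined over $k_0$, and we may assume that $D=B-U$ is a divisor. Apply
$\AJ$ and project to the K\"unneth summand $\psi^{m+3}\otimes H^m(U)$. Setting
$\chi=\psi^{m+3}(m+2)$, we find that $\AJ(w)$ is in the kernel of
\begin{equation}\label{e4}
H^1(k_0,\psi^3(2))\simeq H^1(k_0,\chi\otimes\varphi^m)\to H^1(k_0,\chi\otimes H^m(U)).
\end{equation}
Here the arrow is induced by the composition $\rho:\varphi^m\subset H^m(B)\to H^m(U)$. We
contradict Lemma \ref{l1} by showing that \eqref{e4} is injective.

A normal crossings compactification of $U$ gives a filtration of $H^m(U)$ whose graded pieces are
subquotients of groups $H^{m-j}(D_j)(-j)$, with $j\ge 0$ and $D_j$ smooth projective. The kernel of
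$H^m(B)\to H^m(U)$ is a quotient of $H^{m-2}(\tilde D)(-1)$, where $\tilde D$ is a
desingularisation of $D$ \cite[Cor. 8.2.8]{hodge3}. By \cite{weil1}, the geometric Frobenius at
almost any finite place of $k_0$, of norm $q$, therefore has the following properties:
\begin{enumerate}
\item[(i)] its eigenvalues on $H^m(U)$ are algebraic integers;
\item[(ii)] its eigenvalues on the kernel of $H^m(B)\to H^m(U)$ are $q$ times algebraic integers.
\end{enumerate}
Choose such a place above a prime congruent to $1$ modulo $4$, so that $E$ has ordinary reduction.
Let $\alpha$ and $\beta$ be the eigenvalues on $\psi$ and $\varphi$. Then $\alpha\beta=q$, and
$\beta$ is a unit at some prime dividing $q$. Hence $\beta^n/q$ is not an algebraic integer for any
$n\ge 0$.

By (ii), $\rho$ is injective; let $Q$ be its cokernel. A nonzero Galois invariant in
$\chi\otimes Q$ would give the eigenvalue
\[q^{m+2}/\alpha^{m+3}=\beta^{m+3}/q\]
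on $Q$, which is excluded by (i). So $H^0(k_0,\chi\otimes Q)=0$, and the long exact sequence of
Galois cohomology shows that \eqref{e4} is injective.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}] Put $m=\binom gp\binom g{p-1}$. By \eqref{e3}, the
motive $h^{2p-1}(A)$ has $m$ summands $X\otimes\L^{p-1}$. If $1<p<g$, it also has a summand
$X^{\otimes 3}\otimes\L^{p-2}$. Define $z:\L^p\to h^{2p-1}(A)$ to have components $a_1,\dots,a_m$ on
the former and $w$ on the latter, up to twists, and $0$ on all other summands. Then a twist of
$a_1\otimes\dots\otimes a_m$ (if $\varepsilon=0$) or of $w\otimes a_1\otimes\dots\otimes a_m$ (if
$\varepsilon=1$) is a component of $z^{\times(m+\varepsilon)}$. It is nonzero by Lemma \ref{l2}.

For the last assertion, apply Lemma \ref{l2} with
\[m=\sum_{p=1}^g\binom gp\binom g{p-1}=\binom{2g}{g-1}.\]
Distribute $a_1,\dots,a_m$ over the summands $X\otimes\L^{p-1}$ for all $p$, add
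$w\in CH^2_1(A)$ if $g\ge 3$, and argue in the same way.
\end{proof}

For $g=1,2,3$ we obtain skew cycles of exponents $1$, $4$ and $16$, which completes the proof of
Theorem \ref{t2}. For $g=3$ and $p=1,2,3$ we obtain the exponents $3$, $10$ and $3$. Finally,
$a_1\otimes a_2\otimes a_3:\L^3\to X^{\otimes 3}$ is a nonzero element of $CH^3_3(E^3)$. So no entry
of the table in Theorem \ref{t1} a) can be lowered.

\section{Zero-cycles and the even part}\label{s4}

In this section $g=3$. Over $\C$, the next lemma is contained in \cite{vial}; we give a direct
proof, valid over any field.

\begin{lemma}\label{l3} For $a,b\in CH^1_1(A)$, one has
\[a^{\times 4}=0,\qquad a^{\times 3}\times b^{\times 3}=-\,b^{\times 3}\times a^{\times 3}.\]
\end{lemma}

\begin{proof} The first relation is a case of \eqref{e1}. For a subset $I\subset\{1,\dots,6\}$ with
$3$ elements, let $e_I\in CH^6(A^6)$ be the external product with $b$ in the positions $I$ and $a$
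in the others. The coefficient of $t$ in $(a+tb)^{\times 4}$ is zero, so $\sum_{I\supset J}e_I=0$
for each subset $J$ with $2$ elements.

Let $f_n$ be the sum of the $e_I$ with $|I\cap\{1,2,3\}|=n$. Adding the above relations over all
$J$ with $|J\cap\{1,2,3\}|=n$, we get $(3-n)f_n+(n+1)f_{n+1}=0$ for $n=0,1,2$. Hence $f_3=-f_0$,
which is the second relation.
\end{proof}

Given a list of elements of $CH^1_1(A)$, called letters, a \emph{monomial} is an external product
of intersection products of letters. It is the pull-back, by a product of diagonal maps, of an
external product of letters. Lemma \ref{l3} thus gives two rules.
\begin{enumerate}
\item[(R1)] A monomial in which some letter occurs at least $4$ times is zero.
\item[(R2)] A monomial in which two letters occur exactly $3$ times each changes sign when these
letters are exchanged.
\end{enumerate}

By (C), any $z\in CH^3_3(A)$ is a linear combination of cubes $a^3$. The two rules show that
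$z\times z=0$. This completes the proof of Theorem \ref{t1} a).

\begin{proof}[Proof of Theorem \ref{t1} {\rm b)}] Let $z=\sum_{i=1}^rm_i[x_i]$, with $m_i\neq 0$
and $\sum m_i=0$. After a translation we may assume $x_r=0$. On $\hat A$ we have
\[\sF(z)=y_1+\tfrac12y_2+\tfrac16y_3,\qquad y_s=\sum_{i<r}m_ix_i^s.\]
Regard $x_1,\dots,x_{r-1}$ for a moment as indeterminates. Then $y_2$ is a nondegenerate quadratic
form, and
\[y_2=-\frac{y_1^2}{m_r}+\sum_{i<r}m_i\Bigl(x_i+\frac{y_1}{m_r}\Bigr)^2,\qquad
\sum_{i<r}m_i\Bigl(x_i+\frac{y_1}{m_r}\Bigr)=0.\]
So $y_2+y_1^2/m_r$ has rank at most $r-2$. Diagonalising it, we find a basis $b_1,\dots,b_{r-1}$ of
the rational linear forms in the $x_i$ such that
\[y_1=b_1,\qquad y_2=c_1b_1^2+\dots+c_{r-1}b_{r-1}^2,\qquad c_t\in\Q^*.\]
We write $y_3$ as a cubic form in the $b_t$, and use the $b_t$ as letters.

We must show that $y_1^{\times i}\times y_2^{\times j}\times y_3^{\times l}=0$ when $i+j+l=r+2$. By
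a), we may assume $i\le 3$ and $l\le 1$, so that $j\ge r-2$. There are three cases.
\begin{itemize}
\item If $j\ge r$, each monomial of $y_2^{\times j}$ contains some $b_t^2$ twice, and (R1) applies.
\item If $j=r-1$, then $i\ge 2$. Each monomial of $y_2^{\times j}$ without a repeated square
contains $b_1^2$, and (R1) applies again.
\item If $j=r-2$, then $i=3$ and $l=1$. By (R1), the product is a linear combination of cycles
\[b_1^{\times 3}\times\Sigma\times b_sb_tb_u,\qquad 2\le s<t<u\le r-1,\]
where $\Sigma$ is the sum of all permutations of $b_2^2\times\dots\times b_{r-1}^2$. Such a cycle is
unchanged when $b_s$ and $b_t$ are exchanged, so it is zero by (R2).
\end{itemize}
Hence $\nu(z)\le r+1$.

Now let $k=\C$. Fix the $m_i$ and let $(x_1,\dots,x_{r-1})$ vary in $A^{r-1}$. The cycles
$z^{\times(r+1)}$ are the fibres of a correspondence $Z$ from $A^{r-1}$ to $A^{r+1}$. If the very
general fibre were rationally trivial, $Z^*$ would kill all holomorphic forms, by Mumford's
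argument \cite{mumford}, \cite[Prop. 10.24]{voisinbook}.

Let $\xi,\eta,\zeta$ be a basis of the holomorphic $1$-forms on $A$. For a linear form
$b=\sum\beta_ix_i$, put $\xi(b)=\sum\beta_i\,\mathrm{pr}_i^*\xi$ on $A^{r-1}$, and similarly for
$\eta$ and $\zeta$. Then $Z^*$ sends
$\xi\boxtimes\eta\boxtimes\zeta\boxtimes(\xi\wedge\eta)^{\boxtimes(r-2)}$ to
\[\xi(b_1)\wedge\eta(b_1)\wedge\zeta(b_1)\wedge
\Bigl(\sum_{t=1}^{r-1}c_t\,\xi(b_t)\wedge\eta(b_t)\Bigr)^{r-2}.\]
This is nonzero, because the forms $\xi(b_t),\eta(b_t),\zeta(b_t)$ are linearly independent and the
$c_t$ are nonzero. So $\nu(z)=r+1$ for very general points $x_i$.

For such a cycle, a) shows that the component in $CH^3_2(A)$ has exponent at least $(r+1)-3-1$.
Thus $\nu$ is unbounded on $CH^3_2(A)$. It is unbounded on $CH^2_2(A)$ as well, since
$h^2(A)\otimes\L\simeq h^4(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1} {\rm c)}] Take for $\theta$ a symmetric translate of the
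hyperplane class. It is very ample, so $\theta\cdot z$ is represented by a $0$-cycle
$\sum m_i[x_i]$ with at most $d$ terms. Write $z=z_1+z_2$ as in \eqref{e2}. By (C),
\[\sF(\theta\cdot z_2)=\tfrac12\sum m_ix_i^2,\]
which has exponent $\le d$ by (R1). By (B), $\nu(z_2)=\nu(\theta\cdot z_2)\le d$. Since
$\nu(z_1)\le 10$, we get $\nu(z)\le d+10$.
\end{proof}

\section{Dimension $4$ and higher}\label{s5}

Let $N(g,p)$ be the largest exponent of a cycle in $CH^p_1(A)$, as $A$ runs through the complex
abelian varieties of dimension $g$. Theorem \ref{t2} and Proposition \ref{p2} give
$N(g,1)=N(g,g)=g$ and, for $1<p<g$,
\[\binom gp\binom g{p-1}+1\le N(g,p)\le\frac12\binom{2g}{2p-1}.\]
The left side is $h^{p,p-1}(A)+1$, and the right side is the dimension of the $p$-th intermediate
Jacobian of $A$. They are equal exactly when $(g,p)=(3,2)$. For $g=4$ we only know that $N(4,2)$
and $N(4,3)$ lie between $25$ and $28$; the bound of \cite{KS} was $56$.

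\begin{rk} Proposition \ref{p1} says nothing about motives of even weight. In particular it leaves
open the smash-nilpotence of the homologically trivial cycles in $CH^2_0(A)$ for $g=4$, which is the
one case in that dimension not covered by \cite[Prop. 2]{KS} and \cite{seb}.
\end{rk}

\end{document}
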